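\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ct}{\widetilde{c}}
\newcommand{\xt}{\widetilde{x}}
\newcommand{\yt}{\widetilde{y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title{Optimal uniform rates of convergence to scaling profiles in a submonolayer deposition model and the extent of its memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the approach to self-similarity in a mean-field model of submonolayer deposition with critical cluster size $n$, assuming only that the initial number of clusters is finite. We prove an asymptotic formula that holds uniformly over all cluster sizes, and from it we obtain the exact order of the uniform distance to the similarity profile for every initial condition. Behind the front of the size distribution we find the first term that depends on the initial condition. Ahead of the front we give necessary and sufficient conditions for convergence, and for convergence at a prescribed rate. Finally, we show that the initial number of clusters, together with the solution near the front known up to an error $e^{-\kappa\tau^{1/3}}$ in the modified time $\tau$, determines the whole initial condition. The exponent $1/3$ is optimal, and the number of clusters cannot be omitted. The proofs use a scalar equation for the orbits of the monomer--bulk system, a cancellation in the representation formula for the clusters, and the logarithmic integrability of bounded analytic functions.
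\end{abstract}

\section{Introduction}\label{sec:intro}

The growth of a thin film begins with single atoms landing on a bare substrate, where they diffuse and gather into clusters. While these clusters cover only a small part of the substrate one speaks of submonolayer deposition. This paper concerns the mean-field description of that process studied in \cite{crw,costin,cps16,cps18}.

Let $c_j(t)$ be the concentration of clusters of $j$ atoms. Monomers are supplied at a constant rate $\alpha>0$. The smallest stable cluster has size $n\ge2$ and is formed from $n$ monomers, and a stable cluster grows by capturing one monomer at a time. With all rate coefficients equal to one, the equations are
\begin{equation}\label{system}
\left\{
\begin{aligned}
\dot c_1&=\alpha-nc_1^n-c_1\sum_{j=n}^\infty c_j,\\
\dot c_n&=c_1^n-c_1c_n,\\
\dot c_j&=c_1c_{j-1}-c_1c_j,\qquad j\ge n+1.
\end{aligned}\right.
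\end{equation}
By a \emph{solution} we always mean a non-negative solution with
\[
y(0):=\sum_{j\ge n}c_j(0)<\infty .
\]
Without this condition the first equation is not defined at $t=0$.

The long time behaviour is best described in the time scale $\tau(t):=\int_0^tc_1(s)\,ds$. We write $\ct_j(\tau):=c_j(t(\tau))$ and
\[
\gamma:=1-\frac1n,\qquad K:=\Bigl(\frac\alpha n\Bigr)^{\gamma},\qquad
\eta:=\frac j\tau,\qquad \xi:=\frac{j-\tau}{\sqrt\tau}.
\]
The size distribution develops a front near $j=\tau$, and there are two similarity profiles. Away from the front, $K^{-1}\tau^\gamma\ct_j(\tau)$ is compared with
\[
\Phi_1(\eta):=\begin{cases}(1-\eta)^{-\gamma},&\eta<1,\\ 0,&\eta>1.\end{cases}
\]
Near the front, $K^{-1}\tau^{\gamma/2}\ct_j(\tau)$ is compared with
\[
\Psi(\xi):=\int_0^\infty r^{-\gamma}\varphi(\xi+r)\,dr,\qquad
\varphi(z):=\frac{e^{-z^2/2}}{\sqrt{2\pi}}.
\]
This is $n/\sqrt{2\pi}$ times the function $\Phi_{2,n}$ of \cite{cps18}.

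For $n=2$ both profiles were obtained by da Costa, van Roessel and Wattis \cite{crw}, the second one for monomeric initial data. Costin, Grinfeld, O'Neill and Park \cite{costin} extended the convergence to $\Phi_1$ to general $n$, and Allen, Grinfeld and Sasportes \cite{ags} treated a variant in which subcritical clusters fragment. Rates of convergence were established by da Costa, Pinto and Sasportes, for initial data satisfying
\begin{equation}\label{H}
\rho_1\le j^\mu c_j(0)\le\rho_2\quad\text{for all $j\ge n$, with $\rho_1,\rho_2>0$ and $\mu>1$.}
\end{equation}

\begin{theorem}[\cite{cps16,cps18}]\label{teo:old}
Assume \eqref{H}, and let $j,\tau\to\infty$.
\begin{enumerate}
\item[(i)] For fixed $\eta$, the quantity $|K^{-1}\tau^\gamma\ct_j(\tau)-\Phi_1(\eta)|$ is asymptotic to
\[
\gamma(n-1)\Phi_1(\eta)\frac{\log((1-\eta)\tau)}{(1-\eta)\tau}
\]
if $0<\eta<1$, and is of order $\tau^{\gamma-\mu}$ if $\eta>1$.
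\item[(ii)] For fixed $\xi$, $K^{-1}\tau^{\gamma/2}\ct_j(\tau)-\Psi(\xi)=O(\tau^{-1/(2n)})$. For monomeric initial data the bound is $O(\tau^{-1/2}\log\tau)$.
\end{enumerate}
\end{theorem}

Part (i) is the main theorem of \cite{cps16}. It shows that the exponent $\mu$, which is absent from the profile, can be read from the rate. Part (ii) is from \cite{cps18}. For Smoluchowski's equation with solvable kernels, rates of convergence to self-similarity were obtained by other methods in \cite{cmm,sri}.

Theorem~\ref{teo:old} treats one value of the similarity variable at a time, and it needs a two-sided power law at every cluster size. Our purpose is to find the exact rate for all initial conditions and all cluster sizes at once, and then to determine how much of the initial condition is remembered.

Let $P_l(\tau):=e^{-\tau}\tau^l/l!$ for $l\ge0$, and $P_l:=0$ for $l<0$. We write $a_+:=\max\{a,0\}$ and $a_-:=\max\{-a,0\}$, and $F\asymp G$ means that $F/G$ eventually lies between two positive constants. The main result is the following.

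\begin{theorem}\label{teo:main}
Let $(c_j)$ be any solution of \eqref{system}. Put
\[
D:=\sqrt\tau+|j-\tau|,\qquad
M_j(\tau):=\sum_{k\ge n}c_k(0)\bigl(P_{j-k}(\tau)-P_{j-n}(\tau)\bigr).
\]
Then, as $\tau\to\infty$, uniformly in $j\ge n$,
\begin{equation}\label{uniform}
\ct_j(\tau)=K\tau^{-\gamma/2}\Bigl(\Psi(\xi)+(n-1)\frac{\log D}{\sqrt\tau}\,\Psi'(\xi)\Bigr)
+M_j(\tau)+O\bigl(D^{-1-\gamma}e^{-\xi_+/2}\bigr).
\end{equation}
Moreover, $E(\tau):=\sup_{j\ge n}|K^{-1}\tau^{\gamma/2}\ct_j(\tau)-\Psi(\xi)|$ satisfies
\begin{equation}\label{rate}
E(\tau)\asymp\frac{\log\tau}{\sqrt\tau}
+\tau^{-1/(2n)}\sum_{k\ge n}c_k(0)\min\Bigl\{1,\frac k{\sqrt\tau}\Bigr\}.
\end{equation}
\end{theorem}

Formula \eqref{uniform} contains both parts of Theorem~\ref{teo:old}. By \eqref{rate}, the bound $O(\tau^{-1/(2n)})$ is not attained by any solution. For data of finite mass the exact uniform rate is $\tau^{-1/2}\log\tau$.

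Along the rays $\eta\ne1$ we can say more. Define the local averages of the initial data by
\[
A_L(r):=\frac1{L\sqrt r}\sum_{r\le k<r+L\sqrt r}c_k(0),\qquad L>0 .
\]

\begin{theorem}\label{teo:rays}
Let $(c_j)$ be any solution of \eqref{system}.
\begin{enumerate}
\item[(i)] There is a number $\theta$, which depends on the data only through $c_1(0)$ and $y(0)$ and increases strictly with $c_1(0)$, with the following property. For each $\delta\in(0,1)$, uniformly in $n\le j\le(1-\delta)\tau$,
\begin{equation}\label{behind}
\begin{aligned}
&K^{-1}\tau^\gamma\ct_j(\tau)-\Phi_1(\eta)\\
&\quad=\frac{\gamma\Phi_1(\eta)}{(1-\eta)\tau}
\Bigl((n-1)\log((1-\eta)\tau)-\theta-2n+1+\frac{(1+\gamma)\eta}{2(1-\eta)}\Bigr)+o(\tau^{-1}).
\end{aligned}
\end{equation}
In this range, two solutions with the same $\theta$ differ by $O(e^{-\kappa\tau})$ for some $\kappa>0$.
\item[(ii)] Fix $\eta>1$ and let $j\to\infty$ with $\tau=j/\eta$. Let $h>0$ be regularly varying at infinity, for instance $h(r)=r^{-\mu}$, and let $\rho\ge0$. Then:
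\begin{enumerate}
\item[(a)] $\ct_j(\tau)=O(h(j-\tau))$ if and only if $A_1(r)=O(h(r))$ as $r\to\infty$;
\item[(b)] $\ct_j(\tau)\asymp h(j-\tau)$ if and only if $A_L(r)\asymp h(r)$ for some $L>0$;
\item[(c)] $\ct_j(\tau)/h(j-\tau)\to\rho$ if and only if $A_L(r)/h(r)\to\rho$ for every $L>0$.
\end{enumerate}
\item[(iii)] In the same limit, with the value $+\infty$ allowed,
\[
\sqrt{2\pi j}\;e^{(\eta\log\eta-\eta+1)\tau}\,\ct_j(\tau)\longrightarrow
\sum_{k\ge n}c_k(0)\eta^k+\eta^n\int_0^\infty e^{-(\eta-1)s}\,\ct_1(s)^{n-1}\,ds .
\]
\end{enumerate}
\end{theorem}

So behind the front a solution remembers one number, up to exponentially small terms. Ahead of the front an algebraic rate reflects exactly the averages of the data over windows of length comparable to $\sqrt r$. The last theorem shows that an arbitrarily thin sector around the front remembers almost everything. Each solution is taken in its own time scale $\tau$.

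\begin{theorem}\label{teo:memory}
Let $(c_j)$ and $(c_j^*)$ be solutions of \eqref{system}, let $\delta\in(0,1)$, and put
\[
\Delta(\tau):=\max_{|j-\tau|\le\delta\tau}|\ct_j(\tau)-\ct_j^{\,*}(\tau)|,\qquad
\omega(\tau):=\bigl(\log(1/\Delta(\tau))\bigr)_+ .
\]
Exactly one of the following holds:
\begin{enumerate}
\item[(A)] $\omega(\tau)=o(\tau^{1/3})$ and $\displaystyle\int^\infty\bigl(\omega(\tau)/\tau\bigr)^{3/2}\,d\tau<\infty$;
\item[(B)] $\sum_{j\ge n}|\ct_j(\tau)-\ct_j^{\,*}(\tau)|=O\bigl(\exp(-\kappa\tau^{1+2/n})\bigr)$ for some $\kappa>0$.
\end{enumerate}
If {\rm(B)} holds and $y(0)=y^*(0)$, the two solutions coincide. These statements are optimal in the following sense.
\begin{enumerate}
\item[(i)] Let $\omega_0\ge1$ be non-decreasing, with $\int_1^\infty(\omega_0(\tau)/\tau)^{3/2}d\tau<\infty$. For every solution satisfying \eqref{H} there is a different solution, with the same $c_1(0)$ and $y(0)$, such that $\sup_j|\ct_j(\tau)-\ct_j^{\,*}(\tau)|=O(e^{-\omega_0(\tau)})$.
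\item[(ii)] There are distinct solutions for which {\rm(B)} holds.
\end{enumerate}
\end{theorem}

In particular, suppose that two solutions start with the same number of clusters and that $\Delta(\tau)\le e^{-\kappa\tau^{1/3}}$ along some sequence of times tending to infinity. Then they are equal. This is false for every exponent smaller than $1/3$.

\section{Preliminaries}\label{sec:prelim}

We use the decoupling of \eqref{system} introduced in \cite{crw,costin}, which has two parts.

First, $x:=c_1$ and $y:=\sum_{j\ge n}c_j$ solve the monomer--bulk system
\begin{equation}\label{xy}
\dot x=\alpha-nx^n-xy,\qquad \dot y=x^n .
\end{equation}

Second, in the time $\tau$ the cluster equations are linear. Write $\xt$, $\yt$ for $x$, $y$ as functions of $\tau$, and put
\[
f(\tau):=\xt(\tau)^{n-1}=\yt\,'(\tau).
\]
Then $\ct_n'=f-\ct_n$ and $\ct_j'=\ct_{j-1}-\ct_j$ for $j>n$, so that
\begin{equation}\label{rep}
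\ct_j(\tau)=\sum_{k\ge n}c_k(0)P_{j-k}(\tau)+\int_0^\tau P_{j-n}(\tau-s)f(s)\,ds,\qquad j\ge n.
\end{equation}
Conversely, when $y(0)<\infty$, equations \eqref{xy} and \eqref{rep} produce the solution of \eqref{system} with the given data \cite[Theorem 1]{costin}. The only other fact that we take from earlier work on the model is the following.

\begin{proposition}[{\cite[Proposition 1]{costin}}]\label{prop:costin}
A solution of \eqref{xy} with non-negative initial condition exists and is positive for all $t>0$. It satisfies $x\to0$, $y\to\infty$ and $xy\to\alpha$ as $t\to\infty$.
\end{proposition}

In what follows $C$ and $\kappa$ denote positive constants that may change from line to line. They may depend on $n$, $\alpha$, the solutions under consideration and fixed parameters such as $\delta$, but not on $j$ or $\tau$.

We need some standard properties of the Poisson weights. With $z_l:=(l-\tau)/\sqrt\tau$, uniformly in $l\in\mathbb Z$ as $\tau\to\infty$,
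\begin{equation}\label{llt}
\sqrt\tau\,P_l(\tau)=\varphi(z_l)+o(1),\qquad \sqrt\tau\,P_l(\tau)\le Ce^{-2|z_l|}.
\end{equation}
The first relation is the local limit theorem. The second follows from Cauchy's formula for $e^{\tau(z-1)}=\sum_lP_l(\tau)z^l$ on the circles $|z|=e^{\pm2/\sqrt\tau}$. For fixed $\delta>0$ we also have the Chernoff bounds
\begin{equation}\label{chernoff}
\sum_{l\le(1-\delta)\tau}P_l(\tau)\le e^{-\kappa\tau},\qquad
P_l(\tau)\le e^{-\kappa l}\quad\text{if } l\ge(1+\delta)\tau .
\end{equation}

\section{Monomer long time behaviour in the modified time scale}\label{sec:monomer}

The expansion of $f$ up to the term in $\tau^{-1-\gamma}\log\tau$ was obtained in \cite{cps16} by center manifold methods. We need the next term, and also a comparison between different solutions. Both come from using the bulk variable as the independent variable.

\begin{theorem}\label{teo:monomer}
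For each non-negative solution of \eqref{xy} we have $\tau(t)\to\infty$, and there is $\theta\in\R$ such that, as $\tau\to\infty$,
\begin{align}
\yt(\tau)&=nK\tau^{1/n}+o(1),\label{yexp}\\
f(\tau)&=K\tau^{-\gamma}\Bigl(1+\frac\gamma\tau\bigl((n-1)\log\tau-\theta-n\bigr)+o(\tau^{-1})\Bigr).\label{fexp}
\end{align}
Replacing $\tau$ by $\tau+\sigma$ in the solution replaces $\theta$ by $\theta+\sigma$. If $(x^*,y^*)$ is a second solution, then:
\begin{enumerate}
\item[(i)] if $y(0)=y^*(0)$ and $x(0)>x^*(0)$, the two orbits are disjoint and $\theta>\theta^*$;
\item[(ii)] if $\theta=\theta^*$, then $f(\tau)-f^*(\tau)=O\bigl(\exp(-\kappa\tau^{1+2/n})\bigr)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $w:=y^n/(n\alpha^{n-1})$ and $u:=xy/\alpha$. By Proposition~\ref{prop:costin}, $w$ increases strictly to infinity and $u\to1$. From \eqref{xy},
\begin{equation}\label{wu}
y=nKw^{1/n},\qquad \frac{dw}{d\tau}=u^{n-1},\qquad f=Kw^{-\gamma}u^{n-1},
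\end{equation}
and, with $b:=n^2K^2/\alpha$ and $q(u):=(1-u)u^{-n}$,
\begin{equation}\label{orbit}
\frac{du}{dw}=bw^{2/n}\Bigl(q(u)-\frac1w\Bigr)+\frac u{nw}.
\end{equation}

Let $v:=u-1+1/w$. We have $q'(1)=-1$ and $q(1-1/w)=1/w+O(w^{-2})$. Since $n\ge2$, the mean value theorem gives
\begin{equation}\label{veq}
\frac{dv}{dw}=-(b+o(1))\,w^{2/n}v+O(w^{-1}).
\end{equation}
For a large constant $C$ and large $w$, the functions $\pm Cw^{-1-2/n}$ are a supersolution and a subsolution of this linear equation. Hence
\[
u=1-\frac1w+O(w^{-1-2/n}),\qquad
\frac{d\tau}{dw}=u^{1-n}=1+\frac{n-1}w+O(w^{-1-2/n}).
\]
The last remainder is integrable, so there is a constant $\theta$ with
\begin{equation}\label{theta}
\tau=w+(n-1)\log w-\theta+o(1),\qquad
w=\tau-(n-1)\log\tau+\theta+o(1).
\end{equation}
Substituting in \eqref{wu} and using $n-1=\gamma n$ gives \eqref{yexp} and \eqref{fexp}. The effect of a time translation is clear from \eqref{theta}.

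To prove (i), write the orbits as graphs $x=X(y)$ and $x=X^*(y)$ over $y\ge y(0)$. For $y>y(0)$ both functions are positive and solve $dX/dy=(\alpha-nX^n-Xy)X^{-n}$. By uniqueness and continuity, $X>X^*$ everywhere. Therefore
\[
\tau^*(y)-\tau(y)=\int_{y(0)}^y\bigl(X^*(s)^{1-n}-X(s)^{1-n}\bigr)\,ds
\]
is positive and increasing. By \eqref{theta} its limit is $\theta-\theta^*$.

To prove (ii), note that by \eqref{orbit} the difference $u(w)-u^*(w)$ solves a homogeneous linear equation with coefficient $-(b+o(1))w^{2/n}$. It is therefore $O(\exp(-\kappa w^{1+2/n}))$. The function $\tau(w)-\tau^*(w)$ has a derivative of this order and tends to $\theta^*-\theta=0$, so it is of this order too. For large $w$ the derivatives $dw/d\tau$ and $du/dw$ are bounded, by \eqref{wu} and \eqref{veq}. Hence, at equal values of $\tau$, both $w-w^*$ and $u-u^*$ are $O(\exp(-\kappa\tau^{1+2/n}))$. Now use the formula for $f$ in \eqref{wu}.
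\end{proof}

In particular $f$ is continuous and bounded on $[0,\infty)$. The function $g(s):=f(s)-Ks^{-\gamma}$ is absolutely integrable on $(0,\infty)$ by \eqref{fexp}, and \eqref{yexp} gives
\begin{equation}\label{cancel}
\int_0^\infty g(s)\,ds=-y(0).
\end{equation}
This identity already occurs in \cite[Section 4]{cps18}, where the two terms of \eqref{rep} are estimated separately. We shall use it to cancel their leading contributions against each other.

\section{Rates of convergence outside the critical direction}\label{sec:rays}

In this section we prove Theorem~\ref{teo:rays}. We first record two consequences of part (ii).

\begin{corollary}\label{cor:rays}
Fix $\eta>1$.
\begin{enumerate}
\item[(i)] We have $K^{-1}\tau^\gamma\ct_j(\tau)\to\Phi_1(\eta)=0$ if and only if
\begin{equation}\label{window}
\sum_{r\le k<r+\sqrt r}c_k(0)=o\bigl(r^{1/n-1/2}\bigr)\qquad\text{as } r\to\infty .
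\end{equation}
\item[(ii)] If $c_k(0)\sim\rho k^{-\mu}$ with $\rho>0$, then $K^{-1}\tau^\gamma\ct_j(\tau)\sim K^{-1}\rho\,(\eta-1)^{-\mu}\tau^{\gamma-\mu}$.
\end{enumerate}
\end{corollary}

Both follow from (c), the first with $h(r)=r^{-\gamma}$ and $\rho=0$.

\begin{remark}
For $n=2$, condition \eqref{window} holds for every solution. For $n\ge3$ it does not. Take $c_k(0)=l^{-2}$ when $k=2^l\ge n$, and $c_k(0)=0$ for all other $k\ge n$. By (a), the scaled solution is then unbounded along every ray $\eta>1$. So for $n\ge3$ convergence to $\Phi_1$ needs a restriction on the data, although it is quoted without one in \cite{cps16}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{teo:rays}\,{\rm(i)}]
Let $\theta$ be as in Theorem~\ref{teo:monomer}, and put $d:=\tau-j\ge\delta\tau$. By \eqref{chernoff} the sum in \eqref{rep} is $O(e^{-\kappa\tau})$.

Let $S$ be a random variable with the gamma density $s\mapsto P_{j-n}(s)$, and let $X:=S-j$. The integral in \eqref{rep} is $\mathbb E[f(d-X);\,X\le d]$. Uniformly in $j$,
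\[
\mathbb EX=1-n,\quad \mathbb EX^2=j+O(1),\quad \mathbb E|X|^3=O(\tau^{3/2}),\quad
\mathbb P(|X|>\delta\tau/2)\le Ce^{-\kappa\tau}.
\]
On the event $|X|\le\delta\tau/2$, formula \eqref{fexp} and Taylor's theorem give
\begin{align*}
\frac{f(d-X)}{Kd^{-\gamma}}={}&1+\frac{\gamma X}d+\frac{\gamma(1+\gamma)X^2}{2d^2}
+\frac\gamma d\bigl((n-1)\log d-\theta-n\bigr)\\
&+O\Bigl(\frac{|X|^3}{\tau^3}+\frac{|X|\log\tau}{\tau^2}\Bigr)+o(\tau^{-1}).
\end{align*}
The complementary event makes an exponentially small contribution to $\mathbb EX$ and $\mathbb EX^2$, and also to the integral, since $f$ is bounded. Taking expectations gives \eqref{behind}. If $\theta=\theta^*$, the same splitting applied to $f-f^*$, with Theorem~\ref{teo:monomer}(ii), gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:rays}\,{\rm(iii)}]
Put $m:=j-n$. Dividing \eqref{rep} by $P_m(\tau)$, we get
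\begin{equation}\label{ratio}
\frac{\ct_j(\tau)}{P_m(\tau)}=\sum_{l\ge0}c_{n+l}(0)\frac{m(m-1)\cdots(m-l+1)}{\tau^l}
+\int_0^\tau e^s\Bigl(1-\frac s\tau\Bigr)^mf(s)\,ds .
\end{equation}
The fraction in the sum lies in $[0,\eta^l]$ and tends to $\eta^l$. By Fatou's lemma the sum tends to $\sum_lc_{n+l}(0)\eta^l$, whether or not this is finite. The factor multiplying $f$ tends to $e^{-(\eta-1)s}$ and is eventually at most $e^{-(\eta-1)s/2}$, so dominated convergence applies to the integral. Finally, Stirling's formula gives $P_m(\tau)\sim\eta^n(2\pi j)^{-1/2}e^{-(\eta\log\eta-\eta+1)\tau}$.
\end{proof}

The next argument is a weighted form of the Tauberian link between Borel-type means and moving averages over windows of length $\sqrt r$; see Bingham \cite{bingham}. We use the uniform convergence theorem for regularly varying functions \cite[Theorem 1.5.2]{bgt}: $h(\lambda r)/h(r)$ converges to a power of $\lambda$, locally uniformly in $\lambda>0$. In particular, $h$ is eventually bounded below by a power of $r$.

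\begin{proof}[Proof of Theorem~\ref{teo:rays}\,{\rm(ii)}]
Put $r_j:=j-\tau=(1-1/\eta)j$. The integral in \eqref{ratio} is bounded, so the integral in \eqref{rep} is $O(e^{-\kappa j})=o(h(r_j))$. It is therefore enough to study
\[
Q_j:=\frac1{h(r_j)}\sum_kc_k(0)P_{j-k}(\tau).
\]
Let $\nu_r$ be the measure on $\R$ that has mass $c_k(0)/(\sqrt r\,h(r))$ at the point $(k-r)/\sqrt r$, for each $k\ge n$. Then $\nu_r([0,L))=LA_L(r)/h(r)$. Put $\beta:=\sqrt{\eta-1}$ and $\varphi_\beta(z):=\beta\varphi(\beta z)$. By \eqref{llt},
\begin{equation}\label{Qj}
Q_j=\int Z_j\,d\nu_{r_j},\qquad Z_j=\varphi_\beta+o(1),\qquad 0\le Z_j(z)\le Ce^{-2\beta|z|},
\end{equation}
uniformly on the support of $\nu_{r_j}$.

(a) If $Q_j$ is bounded, then so is $\nu_{r_j}([-2,2])$. Since $r_{j+1}-r_j<1$, this gives $A_1=O(h)$. Conversely, suppose that $A_1=O(h)$. Covering by a bounded number of windows, we find
\begin{equation}\label{local}
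\nu_r([z,z+1])\le C\qquad\text{for } |z|\le\sqrt r/2 .
\end{equation}
The region $|z|>\sqrt{r_j}/2$ contributes at most $Cy(0)e^{-\beta\sqrt{r_j}}/h(r_j)=o(1)$ to \eqref{Qj}. Hence $Q_j$ is bounded.

Each of the conditions in (b) and (c) implies the equivalent conditions in (a), so we may now assume \eqref{local}. Every sequence $r\to\infty$ then has a subsequence along which $\nu_r$ converges vaguely. Let $\mathcal L$ be the set of limits. Each $\nu\in\mathcal L$ satisfies $\nu([z,z+1])\le C$ for all $z$.

If $\nu_r\to\nu$ along a sequence and $r'=r+a\sqrt r+O(1)$, then $\nu_{r'}\to\nu(\cdot+a)$. Thus $\mathcal L$ is invariant under translations, and each of its elements is a limit along a subsequence of $(r_j)$. By \eqref{Qj} and \eqref{local}, the limit points of $(Q_j)$ are exactly the numbers $\int\varphi_\beta\,d\nu$ with $\nu\in\mathcal L$.

(b) If $\liminf A_L/h>0$ for some $L$, then no $\nu\in\mathcal L$ is zero, so $\liminf Q_j>0$. Otherwise, for every $L$, some $\nu\in\mathcal L$ vanishes on $(0,L)$, and a translate of it vanishes on $(-L/2,L/2)$. Letting $L\to\infty$ shows that $\liminf Q_j=0$.

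(c) By translation invariance, $Q_j\to\rho$ if and only if $\varphi_\beta*(\nu-\rho\,dz)=0$ for every $\nu\in\mathcal L$. The measure $\nu-\rho\,dz$ is a tempered distribution, and the Fourier transform of $\varphi_\beta$ has no zeros. So the condition is equivalent to $\mathcal L=\{\rho\,dz\}$, and this implies $A_L/h\to\rho$ for all $L$. Conversely, suppose that $A_L/h\to\rho$ for all $L$. By translation invariance, each $\nu\in\mathcal L$ satisfies $\nu([a,a'))=\rho(a'-a)$ whenever $a<a'$ are not atoms of $\nu$. Hence $\nu=\rho\,dz$.
\end{proof}

\section{Uniform rate of convergence to the similarity profile}\label{sec:uniform}

In this section we prove Theorem~\ref{teo:main}. Its consequences are conveniently stated in terms of the tail $T(R):=\sum_{k\ge n,\,k>R}c_k(0)$, since
\[
T(R)\le\sum_{k\ge n}c_k(0)\min\{1,k/R\}=\frac1R\int_0^RT(s)\,ds .
\]

\begin{corollary}\label{cor:uniform}
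\begin{enumerate}
\item[(i)] For every solution $E(\tau)=o(\tau^{-1/(2n)})$, and no better rate holds for all solutions.
\item[(ii)] Let $1<\mu<2-1/n$. Then $E(\tau)=O(\tau^{(\gamma-\mu)/2})$ if and only if $T(R)=O(R^{1-\mu})$. Under \eqref{H}, $E(\tau)\asymp\tau^{(\gamma-\mu)/2}$.
\item[(iii)] Suppose that $T(R)=O(R^{-\gamma})$, as is the case for finite mass or under \eqref{H} with $\mu\ge2-1/n$. Then
\[
E(\tau)\sim\frac{n-1}2\,\|\Psi'\|_\infty\frac{\log\tau}{\sqrt\tau},
\]
and, uniformly in $j\ge n$,
\[
K^{-1}\tau^{\gamma/2}\ct_j(\tau)=\Psi\Bigl(\frac{j-\tau+\frac{n-1}2\log\tau}{\sqrt\tau}\Bigr)+O(\tau^{-1/2}).
\]
\end{enumerate}
\end{corollary}

Parts (i) and (ii) follow from \eqref{rate}. Part (iii) follows from \eqref{inner} and \eqref{Nupper} below, because there $E_2=O(\tau^{-1/2})$. It says that the logarithm in the rate is due to a lag of the front, which is located at $j=\tau-\frac{n-1}2\log\tau$.

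\begin{remark}
The order of the remainder in \eqref{uniform} cannot be improved. Changing $c_1(0)$ leaves all the explicit terms unchanged. However, it changes $\theta$, and so by \eqref{behind} it changes $\ct_j(\tau)$ by an amount of order $D^{-1-\gamma}$ when $\eta<1$.
\end{remark}

We start with three lemmas.

\begin{lemma}\label{lem:Psi}
For $0\le k\le3$ we have $|\Psi^{(k)}(\xi)|\le C(1+|\xi|)^{-\gamma-k}e^{-\xi_+^2/4}$. As $\xi\to-\infty$,
\[
\Psi(\xi)=|\xi|^{-\gamma}\bigl(1+O(\xi^{-2})\bigr),\qquad
\Psi'(\xi)=\gamma|\xi|^{-1-\gamma}\bigl(1+O(\xi^{-2})\bigr).
\]
\end{lemma}

\begin{proof}
We have $\Psi^{(k)}(\xi)=\int_0^\infty r^{-\gamma}\varphi^{(k)}(\xi+r)\,dr$, which gives the bound for $\xi\ge-1$. For $\xi<-1$, split $r^{-\gamma}$ smoothly into a piece supported in $r\le|\xi|/2$ and a piece supported in $r\ge|\xi|/4$. The first contributes $O(e^{-\kappa\xi^2})$. In the second, integrate by parts $k$ times and expand about $r=|\xi|$. The linear term integrates to zero because $\varphi$ is even.
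\end{proof}

\begin{lemma}\label{lem:gamma}
Let $p_m(z):=\sqrt m\,P_m(m-\sqrt m\,z)$ for $z<\sqrt m$, and $p_m(z):=0$ otherwise. For large $m$, the function $p_m$ is a $C^1$ probability density, and
\[
|p_m(z)-\varphi(z)|+|p_m'(z)-\varphi'(z)|\le Cm^{-1/2}e^{-2|z|},\qquad z\in\R .
\]
\end{lemma}

\begin{proof}
For $z<\sqrt m$ let $\ell_k(z):=k\log(1-z/\sqrt m)+\sqrt m\,z$. Then
\[
p_m=\lambda_me^{\ell_m},\qquad p_m'=-\lambda_mze^{\ell_{m-1}},\qquad
\lambda_m=(2\pi)^{-1/2}(1+O(1/m)).
\]
Let $k\in\{m-1,m\}$. For $|z|\le m^{1/6}$ we have $\ell_k(z)=-z^2/2+O((|z|+|z|^3)/\sqrt m)$, which gives the estimate in this range. Since $\ell_k$ is concave and $\ell_k(0)=0$, it also follows that $\ell_k(z)\le-m^{1/6}|z|/3$ for $|z|\ge m^{1/6}$. In that range each of $p_m$, $p_m'$, $\varphi$, $\varphi'$ is therefore $O(m^{-1/2}e^{-2|z|})$.
\end{proof}

\begin{lemma}\label{lem:int}
Let $\chi(\zeta):=(1+|\zeta|)^{-1-\gamma}e^{-\zeta_+}$. There is a constant $C=C(n)$ such that, if $q\in C^1(\R)$ and $|q(z)|+|q'(z)|\le e^{-2|z|}$, then
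\begin{equation}\label{int1}
\int_0^\infty|q(\zeta+r)-q(\zeta)|\Bigl(1+\Bigl|\log\frac r{1+|\zeta|}\Bigr|\Bigr)\frac{dr}{r^{1+\gamma}}\le C\chi(\zeta).
\end{equation}
If in addition $\int_\R q=0$, then
\begin{equation}\label{int2}
\Bigl|\int_0^\infty q(\zeta+r)\,r^{-\gamma}\,dr\Bigr|\le C\chi(\zeta).
\end{equation}
\end{lemma}

\begin{proof}
If $\zeta\ge-2$, then $|q(\zeta+r)-q(\zeta)|\le C\min\{1,r\}e^{-2|\zeta|}$. Since $0<\gamma<1$, the integral in \eqref{int1} is $O(e^{-2|\zeta|}\log(2+|\zeta|))$.

Let $\zeta<-2$. For $r\le|\zeta|/2$ the difference is at most $C\min\{1,r\}e^{-|\zeta|}$, and this range contributes $O(e^{-|\zeta|}\log(2+|\zeta|))$. For $r>|\zeta|/2$ the weight multiplying the difference is $O(|\zeta|^{-1-\gamma})$ and has bounded integral. So $q(\zeta+r)$ contributes $O(|\zeta|^{-1-\gamma})$, and $q(\zeta)$ contributes $O(e^{-2|\zeta|})$. This proves \eqref{int1}.

If $\int q=0$, the primitive $Q(z):=\int_{-\infty}^zq$ satisfies $|Q(z)|\le\frac12e^{-2|z|}$. Integration by parts gives
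\begin{equation}\label{parts}
\int_0^\infty Q'(\zeta+r)\,r^{-\gamma}\,dr=\gamma\int_0^\infty\bigl(Q(\zeta+r)-Q(\zeta)\bigr)r^{-1-\gamma}\,dr ,
\end{equation}
so \eqref{int2} follows from \eqref{int1} applied to $Q/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
Put $m:=j-n$. We prove \eqref{uniform} in three ranges of $j$, and then deduce \eqref{rate}.

\smallskip
\emph{The range $j\le\tau/2$.} With $d=\tau-j$, formula \eqref{behind} gives
\[
\ct_j(\tau)=Kd^{-\gamma}+K\gamma(n-1)d^{-1-\gamma}\log d+O(\tau^{-1-\gamma}).
\]
Here $\xi^2\asymp\tau$, $D\asymp\tau$ and $\log D=\log d+O(1)$, while $M_j=O(e^{-\kappa\tau})$ by \eqref{chernoff}. By Lemma~\ref{lem:Psi} the right-hand side of \eqref{uniform} has the same expansion.

\smallskip
\emph{The range $j\ge2\tau$.} The function $P_m$ is increasing on $[0,m]$. Hence \eqref{rep} and \eqref{chernoff} give
\[
0\le\ct_j(\tau)-M_j(\tau)\le\yt(\tau)P_m(\tau)\le Ce^{-\kappa j}.
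\]
Since $\xi^2\ge j/2$, the terms containing $\Psi$ and $\Psi'$ are also $O(e^{-\kappa j})$. This suffices, because $D^{-1-\gamma}e^{-\xi/2}\ge j^{-2}e^{-j/(2\sqrt\tau)}$.

\smallskip
\emph{The range $\tau/2\le j\le2\tau$.} Let $W(s):=P_m(\tau-s)$ for $0\le s\le\tau$, and $W(s):=0$ for $s>\tau$. The sum in \eqref{rep} equals $M_j+y(0)W(0)$. By \eqref{cancel}, therefore,
\begin{equation}\label{split}
\ct_j(\tau)-M_j(\tau)=K\int_0^\infty W(s)s^{-\gamma}\,ds+\int_0^\infty\bigl(W(s)-W(0)\bigr)g(s)\,ds=:I_1+I_2 .
\end{equation}
Put $\zeta:=(m-\tau)/\sqrt m$. Then
\[
W(\sqrt m\,r)=m^{-1/2}p_m(\zeta+r),\qquad D\asymp\sqrt m\,(1+|\zeta|).
\]
The function $p_m-\varphi$ has integral zero. So Lemma~\ref{lem:gamma} and \eqref{int2} give
\[
I_1=Km^{-\gamma/2}\Psi(\zeta)+O\bigl(m^{-(1+\gamma)/2}\chi(\zeta)\bigr).
\]

For $I_2$ we use the following estimate, valid for all $s>0$:
\[
g(s)=K\gamma(n-1)s^{-1-\gamma}\log D+O\bigl(s^{-1-\gamma}(1+|\log(s/D)|)\bigr).
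\]
For $s\ge1$ it follows from \eqref{fexp}. For $s<1$ it follows from $g(s)=O(s^{-\gamma})$ and $\log D\le\log(D/s)$. Substituting $s=\sqrt m\,r$ and applying \eqref{int1} to a multiple of $p_m$, we obtain
\[
m^{(1+\gamma)/2}I_2=K\gamma(n-1)\log D\int_0^\infty\bigl(p_m(\zeta+r)-p_m(\zeta)\bigr)r^{-1-\gamma}\,dr+O(\chi(\zeta)).
\]
By Lemma~\ref{lem:gamma} and \eqref{int1}, replacing $p_m$ by $\varphi$ causes an error $O(m^{-1/2}\chi(\zeta)\log D)$, which is $O(\chi(\zeta))$. Then \eqref{parts} with $Q=\varphi$ gives
\[
I_2=K(n-1)m^{-(1+\gamma)/2}\Psi'(\zeta)\log D+O\bigl(m^{-(1+\gamma)/2}\chi(\zeta)\bigr).
\]
Since $\zeta_+\ge\xi_+/\sqrt2-O(1)$, the errors in $I_1$ and $I_2$ are $O(D^{-1-\gamma}e^{-\xi_+/2})$.

It remains to pass from $(\zeta,m)$ to $(\xi,\tau)$. Define
\[
G(d,v):=v^{-\gamma/2}\Psi(-d/\sqrt v)=\int_0^\infty s^{-\gamma}v^{-1/2}\varphi\Bigl(\frac{s-d}{\sqrt v}\Bigr)ds ,
\]
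so that $\partial_vG=\frac12\partial_d^2G$. The main terms of $I_1+I_2$ add up to $K\bigl(G-(n-1)(\log D)\partial_dG\bigr)$ evaluated at $(d,v)=(\tau-m,m)$. In \eqref{uniform} the same expression is evaluated at $(\tau-j,\tau)$.

Along the segment joining these two points, $d$ changes by $n$, $v$ changes by $O(D)$, and $\tau/3\le v\le2\tau$. On this segment Lemma~\ref{lem:Psi} gives
\[
|\partial_d^kG|\le CD^{-\gamma-k}e^{-\xi_+/2},\qquad k\le3 .
\]
Thus $G$ changes by $O(D^{-1-\gamma}e^{-\xi_+/2})$, and $\partial_dG$ changes by $O(D^{-2-\gamma}e^{-\xi_+/2})$. This completes the proof of \eqref{uniform}.

\smallskip
\emph{The exact order of $E$.} Put $N_j:=K^{-1}\tau^{\gamma/2}M_j$ and
\[
E_1:=\frac{\log\tau}{\sqrt\tau},\qquad
E_2:=\tau^{-1/(2n)}\sum_{l\ge0}c_{n+l}(0)\min\Bigl\{1,\frac l{\sqrt\tau}\Bigr\}.
\]
The last term of \eqref{rate} is $E_2+o(E_1)$, so we must show that $E\asymp E_1+E_2$. We have $\log D=\frac12\log\tau+\log(1+|\xi|)$, and $\Psi'(\xi)\log(1+|\xi|)$ is bounded. Hence \eqref{uniform} gives, uniformly in $j$,
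\begin{equation}\label{inner}
K^{-1}\tau^{\gamma/2}\ct_j(\tau)-\Psi(\xi)=\frac{n-1}2\,E_1\Psi'(\xi)+N_j+O(\tau^{-1/2}).
\end{equation}

To estimate $N_j$, write
\begin{equation}\label{tele}
P_m(\tau)-P_{m-l}(\tau)=\sum_{m-l<k\le m}\Bigl(1-\frac k\tau\Bigr)P_k(\tau).
\end{equation}
By \eqref{llt}, the $k$th term is at most $C\tau^{-1}e^{-|z_k|}$ in absolute value, and $z_k\le\xi$. So \eqref{tele} is $O(\tau^{-1/2}\min\{1,l/\sqrt\tau\}e^{-\xi_-})$, and
\begin{equation}\label{Nupper}
|N_j|\le CE_2\,e^{-\xi_-}.
\end{equation}
With \eqref{inner}, this proves $E\le C(E_1+E_2)$.

For the lower bound we must rule out cancellation between the two terms in \eqref{inner}. First take $j=\lfloor\tau-\sqrt\tau\rfloor$. All the terms in \eqref{tele} are then non-negative, and by \eqref{llt} those with $k\ge m-\sqrt\tau-1$ are at least $\kappa/\tau$. Hence $-N_j\ge\kappa_1E_2$, and
\[
E\ge\kappa_1E_2-C_1E_1 .
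\]
Next take $j=\lfloor\tau-L\sqrt\tau\rfloor$, with $L$ large and fixed. By Lemma~\ref{lem:Psi} and \eqref{Nupper}, for all sufficiently large $\tau$,
\[
E\ge\kappa_2L^{-1-\gamma}E_1-C_2e^{-L}E_2 ,
\]
where $\kappa_2$ and $C_2$ do not depend on $L$. Choose $L$ so that $C_1C_2e^{-L}<\kappa_1\kappa_2L^{-1-\gamma}$. Eliminating $E_2$ between the two inequalities gives $E_1\le CE$, and the first inequality then gives $E_2\le CE$.
\end{proof}

\section{Preservation of memory of the initial condition}\label{sec:memory}

We now prove Theorem~\ref{teo:memory}. The idea is that two solutions can be very close only if a certain bounded analytic function is very small on a short arc. Lower bounds on short arcs were developed by Borwein and Erd\'elyi \cite{be}, and the same balance of scales produces the exponent $1/3$ in trace reconstruction \cite{dos,np}. We need only the following classical fact \cite[Theorem 15.19]{rudin}: if $H\not\equiv0$ is analytic in a disc and continuous on its closure, then $\log|H|$ is integrable on the boundary circle.

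Let $\mathcal W$ be the Banach algebra of power series $H(z)=\sum_{l\ge0}H_lz^l$ with $\|H\|:=\sum|H_l|<\infty$. For $s\ge0$ we have $\|e^{s(z-1)}\|=1$ and $\|e^{s(1-z)}\|=e^{2s}$. In terms of $\mathcal C(z,\tau):=\sum_{l\ge0}\ct_{n+l}(\tau)z^l$, formula \eqref{rep} reads
\begin{equation}\label{gen}
\mathcal C(z,\tau)=e^{\tau(z-1)}\Bigl(\mathcal C(z,0)+\int_0^\tau e^{s(1-z)}f(s)\,ds\Bigr).
\end{equation}

\begin{lemma}\label{lem:scatter}
Suppose that $\theta=\theta^*$. Then
\begin{equation}\label{defH}
H(z):=\mathcal C(z,0)-\mathcal C^*(z,0)+\int_0^\infty e^{s(1-z)}\bigl(f(s)-f^*(s)\bigr)\,ds
\end{equation}
belongs to $\mathcal W$, and
\[
\bigl\|\mathcal C(z,\tau)-\mathcal C^*(z,\tau)-e^{\tau(z-1)}H(z)\bigr\|=O\bigl(\exp(-\kappa\tau^{1+2/n})\bigr).
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{teo:monomer}(ii) the integral converges in $\mathcal W$. By \eqref{gen} the norm in question is at most $\int_\tau^\infty e^{2(s-\tau)}|f(s)-f^*(s)|\,ds$, which is of the stated order.
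\end{proof}

\begin{lemma}\label{lem:arc}
If $\theta=\theta^*$ and $H\ne0$, then {\rm(A)} holds.
\end{lemma}

\begin{proof}
Let $e_l(\tau)=\sum_kH_kP_{l-k}(\tau)$ be the coefficients of $e^{\tau(z-1)}H(z)$, so that $\sum_l|e_l|\le\|H\|$. By \eqref{chernoff}, the sum of $|e_l|$ over $l<(1-\delta/2)\tau$ is $O(e^{-\kappa\tau})$. By Lemma~\ref{lem:scatter}, $|e_l|\le\Delta(\tau)+O(e^{-\tau})$ when $|l-\tau|\le\delta\tau/2$ and $\tau$ is large. So there are $\kappa_0\in(0,1)$ and $\tau_0$ such that, for $\tau\ge\tau_0$,
\[
\sum_{l\le(1+\delta/2)\tau}|e_l(\tau)|\le Ce^{-\Omega(\tau)},\qquad
\Omega(\tau):=\Bigl(\log\frac1{\tau\Delta(\tau)+e^{-\kappa_0\tau}}\Bigr)_+\le\kappa_0\tau .
\]

Choose $a\in(0,1)$ with $(1-a)(1+\delta/2)=1+\delta/4$. Consider the circle $z=1-a+ae^{\mathrm i\psi}$, $|\psi|\le\pi$, which lies in the closed unit disc. On it, $v:=1-\Re z=a(1-\cos\psi)$ satisfies
\[
\frac{2a\psi^2}{\pi^2}\le v\le\frac{\psi^2}2,\qquad |z|^2=1-2(1-a)v\le e^{-2(1-a)v}.
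\]
Consequently
\[
|H(z)|\le e^{\tau v}\sum_l|e_l(\tau)||z|^l\le Ce^{\tau v-\Omega(\tau)}+\|H\|e^{-\delta\tau v/4}.
\]
Put $\psi(\tau):=\sqrt{\Omega(\tau)/\tau}\le1$. If $0\le\psi\le\psi(\tau)$, then $2\tau v\le\Omega(\tau)$, so $|H(z)|\le C_0e^{-\delta\tau v/4}$ for a constant $C_0\ge\|H\|$. The function $\Lambda(\psi):=\log(C_0/|H(z)|)$ is non-negative and integrable, and we have shown that
\begin{equation}\label{Lambda}
\Lambda(\psi)\ge\kappa_1\tau\psi^2\qquad\text{whenever $\tau\ge\tau_0$ and $0\le\psi\le\psi(\tau)$.}
\end{equation}

By \eqref{Lambda}, for each $\psi>0$ the set $\{\tau\ge\tau_0:\psi(\tau)\ge\psi\}$ has measure at most $\Lambda(\psi)/(\kappa_1\psi^2)$. Tonelli's theorem then gives
\[
\int_{\tau_0}^\infty\Bigl(\frac{\Omega(\tau)}\tau\Bigr)^{3/2}d\tau
=\int_{\tau_0}^\infty\!\int_0^{\psi(\tau)}3\psi^2\,d\psi\,d\tau
\le\frac3{\kappa_1}\int_0^1\Lambda(\psi)\,d\psi<\infty .
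\]
Integrating \eqref{Lambda} for fixed $\tau$ gives
\[
\frac{\kappa_1}3\,\tau\psi(\tau)^3\le\int_0^{\psi(\tau)}\Lambda(\psi)\,d\psi .
\]
The right-hand side is bounded, so $\psi(\tau)\to0$. It follows that the right-hand side tends to zero, and this means that $\Omega(\tau)=o(\tau^{1/3})$.

Finally, $\tau\Delta+e^{-\kappa_0\tau}\ge e^{-\Omega}$, and $e^{-\kappa_0\tau}\le\frac12e^{-\Omega}$ for large $\tau$. Hence $\omega(\tau)\le\Omega(\tau)+\log(2\tau)$, and (A) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:memory}]
The two alternatives clearly exclude each other. If $\theta\ne\theta^*$, then \eqref{behind} at $j=\lceil(1-\delta)\tau\rceil$ gives $\Delta(\tau)\ge\kappa\tau^{-1-\gamma}$, so (A) holds. If $\theta=\theta^*$ and $H\ne0$, then (A) holds by Lemma~\ref{lem:arc}. If $\theta=\theta^*$ and $H=0$, then (B) holds by Lemma~\ref{lem:scatter}.

Thus (B) is equivalent to $\theta=\theta^*$ and $H=0$. If also $y(0)=y^*(0)$, then $c_1(0)=c_1^*(0)$ by Theorem~\ref{teo:monomer}(i), and so $f=f^*$. Now \eqref{defH} shows that the initial data coincide.

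\smallskip
\emph{Proof of {\rm(i)}.} For $k\ge0$ put $\omega_k:=\omega_0(2^{k+1})$ and $\ve_k:=\pi\sqrt{\omega_k/2^k}$. Since $\omega_0$ is non-decreasing, the integral condition implies $\sum_k\omega_k\ve_k<\infty$. Fix an integer $N\ge\mu$ and define
\[
U(z):=4\sum_{k\ge0}\frac{\omega_k\ve_k}{1+\ve_k-z},\qquad H(z):=(1-z)^{2N}e^{-U(z)} .
\]
For $|z|\le1$, $z\ne1$, every term of $U$ has positive real part, and $|1+\ve_k-z|\ge|1-z|$. Hence $U^{(l)}=O(|1-z|^{-l-1})$ and $(e^{-U})^{(l)}=O(|1-z|^{-2l})$. It follows that $|H|\le4^N$, that $H(z)\to0$ as $z\to1$, and that $H^{(N)}$ is bounded in the unit disc. So the Taylor coefficients $H_l$, which are real and not all zero, satisfy
\[
H_l=O(l^{-N}),\qquad \sum_lH_l=0 .
\]

Let $2^k\le\tau\le2^{k+1}$ and $z=e^{\mathrm i\psi}$. If $0<|\psi|\le\ve_k$, then
\[
\Re U(z)\ge\frac{4\omega_k\ve_k^2}{(\ve_k+|1-z|)^2}\ge\omega_k .
\]
If $\ve_k\le|\psi|\le\pi$, then $\tau(1-\cos\psi)\ge2\tau\psi^2/\pi^2\ge\omega_k$. In both cases
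\[
|e^{\tau(z-1)}H(z)|\le4^Ne^{-\omega_k}\le4^Ne^{-\omega_0(\tau)} .
\]
By Cauchy's estimate the same bound holds for every coefficient of $e^{\tau(z-1)}H(z)$.

Now take $c_1^*(0):=c_1(0)$ and $c_{n+l}^*(0):=c_{n+l}(0)+\ve H_l$. By \eqref{H} these data are non-negative for small $\ve>0$. They have $y^*(0)=y(0)$, so $f^*=f$. By \eqref{gen}, $\mathcal C^*-\mathcal C=\ve e^{\tau(z-1)}H$, which proves (i).

\smallskip
\emph{Proof of {\rm(ii)}.} By Theorem~\ref{teo:monomer} we can take two solutions of \eqref{xy} with disjoint orbits and advance one of them in $\tau$ so that $\theta=\theta^*$. For $\sigma>0$ let
\[
B(z)=\sum_lB_lz^l:=-\int_0^\infty e^{s(1-z)}\bigl(f(\sigma+s)-f^*(\sigma+s)\bigr)\,ds .
\]
By Theorem~\ref{teo:monomer}(ii), $\|B\|\to0$ as $\sigma\to\infty$. By \eqref{yexp}, $\yt-\yt^{\,*}\to0$, and so $B(1)=\yt(\sigma)-\yt^{\,*}(\sigma)$. Fix $\sigma$ with $\|B\|<\yt(\sigma)$, and choose numbers $a_l\ge0$ with $\sum_la_l=\yt(\sigma)-\sum_l(B_l)_+$. Consider the initial data
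\begin{align*}
c_1(0)&=\xt(\sigma), & c_{n+l}(0)&=a_l+(B_l)_+,\\
c_1^*(0)&=\xt^{\,*}(\sigma), & c_{n+l}^*(0)&=a_l+(B_l)_- .
\end{align*}
Their numbers of clusters are $\yt(\sigma)$ and $\yt^{\,*}(\sigma)$. So their monomer--bulk components are the two chosen solutions of \eqref{xy}, both advanced by $\sigma$. These are distinct and have the same value of $\theta$. By construction the function \eqref{defH} vanishes, and (B) follows from Lemma~\ref{lem:scatter}.
\end{proof}

\end{document}
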